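\documentclass[11pt]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Short Proof of Truthful Fair Division\\ Without Free Disposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bei, Huzhang, and Suksompong showed that two agents with piecewise uniform valuations can divide an entire cake, or an entire chore, by a deterministic mechanism that is truthful, envy-free, and Pareto optimal. Their proof recasts the mechanism as a three-phase eating process. We give a direct proof that needs no such process. Whatever an agent reports, she wins at most the length of the \emph{union} of the two desired sets on the far side of a cut point, and she loses at least the length of their \emph{intersection} on that side. Both bounds are exact when she is honest, and each of the three properties follows at once.
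\end{abstract}

\section{Introduction}

Can two agents split a heterogeneous resource so that neither envies the other, neither profits from lying, and nothing is left over? The problem is called \emph{cake cutting} when the resource is desirable and \emph{chore division} when it is a burden. We consider it for \emph{piecewise uniform} valuations, where each agent cares about finitely many intervals and measures a share by the length of these intervals that it contains.

For such valuations, Chen et al.~\cite{CLPP13} found a truthful, envy-free, and Pareto optimal cake cutting mechanism. It uses \emph{free disposal}: cake that nobody asks for is discarded. If that cake must be handed out instead, an agent may be tempted to conceal a part that only she wants, hoping to receive it as a leftover. Bei, Huzhang, and Suksompong~\cite{BHS20} overcame this obstacle for two agents, and their main theorem states that all three properties are attainable with the whole cake allocated.

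Their mechanism takes only two steps to define. To analyze it, however, they pass to a second description in which the agents eat from opposite ends of the cake. This process has three phases, with rules for jumping over unwanted intervals, for an agent who runs out of intervals, and for agents who meet in mid-jump. Its agreement with the two-step definition is left to the reader, and truthfulness is argued informally in terms of eating time wasted or saved. Can the theorem be read off the two-step definition itself?

\subsection{Our Results}

We show that it can. Let $W_1$ and $W_2$ be the sets desired by the two agents, and let $U(y)$ and $I(y)$ be the lengths of $W_1\cup W_2$ and $W_1\cap W_2$ to the right of a point $y$. Our proof rests on one observation:
\begin{quote}
If the first agent's report puts the cut at $y$, then she wins at most $U(y)$ and loses at least $I(y)$, with equality in both if the report is honest.
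\end{quote}
Pushing the cut to the right therefore cannot increase what she wins, and pushing it to the left cannot decrease what she loses. This is truthfulness. Envy-freeness is the fact that a union contains the corresponding intersection.

In Section~\ref{sec:two}, we turn this into a complete proof of the cake cutting theorem (Theorem~\ref{thm:cake}) and deduce its counterpart for chores (Theorem~\ref{thm:chore}). These are Theorems~1 and~2 of~\cite{BHS20}, for the same mechanisms and the same valuations. The only outside result that we use is the intermediate value theorem. Table~\ref{table:compare} sets the two proofs side by side.

\begin{table}[ht]
\centering
\begin{tabular}{| l | p{5.6cm} | p{4.2cm} |}
\hline
 & \textbf{Bei et al.~\cite{BHS20}} & \textbf{This paper} \\ \hline
Preparation & Reformulate the mechanism as a three-phase process & Two inequalities \\ \hline
Truthfulness & Rule out over-reporting, then weigh time saved against cake skipped & $U$ and $I$ are non-increasing \\ \hline
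Envy-freeness & Account for gains and losses in each phase & $U\geq I$ \\ \hline
\end{tabular}
\caption{The steps in which the two proofs differ.}
\label{table:compare}
\end{table}

\subsection{Related Work}

Both mechanisms below are due to Bei et al.~\cite{BHS20}, as is the passage from cakes to chores by exchanging pieces; Li et al.~\cite{LTWWYZ25} later extended this reduction to other settings. Our argument for Pareto optimality is also essentially that of~\cite{BHS20}. What we contribute is the pair of inequalities and the resulting proofs of truthfulness and envy-freeness.

Maya and Nisan~\cite{MN12} studied truthful two-agent mechanisms that leave undesired cake unallocated, and expressed the agents' utilities through the lengths of the desired sets and their union. Sorting lies by the direction in which they move a one-dimensional outcome is a familiar device, for instance in the study of median rules~\cite{Moulin80}.

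Francis~\cite{Francis22} gave a truthful and proportional chore division mechanism for any number of agents with piecewise uniform costs. Since proportionality coincides with envy-freeness for two agents, that result offers another route to a truthful and envy-free two-agent mechanism. We have not examined its proof; our comparison is with~\cite{BHS20}, the only proof we know that is devoted to the two-agent theorem. Finally, Bu et al.~\cite{BST23} showed that for the larger class of piecewise constant valuations, no deterministic cake cutting mechanism is truthful and proportional, even with two agents.

\section{Preliminaries}
\label{sec:prelim}

The resource is the interval $[0,1]$. A \emph{piece} $S$ is a finite union of subintervals, and $|S|$ denotes its length. We ignore finite sets of points throughout. Each agent $a_i$, $i\in\{1,2\}$, has a private piece $W_i$ and assigns to $S$ the number
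\[v_i(S)=|W_i\cap S|.\]
In cake cutting this is a \emph{value}, which she wants to be large. In chore division it is a \emph{cost}, which she wants to be small.

An \emph{allocation} is a partition $(A_1,A_2)$ of $[0,1]$ into two pieces, where $a_i$ receives $A_i$. In particular, nothing is discarded, so
\begin{equation}
\label{eq:total}
v_i(A_1)+v_i(A_2)=|W_i|.
\end{equation}
A \emph{mechanism} is a function from pairs of reported pieces $(R_1,R_2)$ to allocations.

\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{truthful} if, whatever the other agent reports, no report gives $a_i$ a piece that she strictly prefers to the one she obtains by reporting $W_i$;
\item \emph{envy-free} if, under honest reports, neither agent strictly prefers the other's piece to her own;
\item \emph{Pareto optimal} if, under honest reports, no allocation is weakly preferred to the output by both agents and strictly preferred by one of them.
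\end{itemize}
\end{definition}

\section{Truthful Mechanisms for Two Agents}
\label{sec:two}

The cake cutting mechanism of Bei et al.\ selects a cut point. To its left, $a_1$ takes what she asked for and $a_2$ gets the remainder. To its right, the roles are reversed.

\begin{framed}
\noindent
\textbf{Mechanism~1} (cake cutting~\cite{BHS20}) \\

\noindent
\emph{Step~1:} Choose a cut point $x\in[0,1]$ with $|R_1\cap[0,x]|=|R_2\cap[x,1]|$. \\

\noindent
\emph{Step~2:} Give $(R_1\cap[0,x])\cup([x,1]\setminus R_2)$ to $a_1$, and give $([0,x]\setminus R_1)\cup(R_2\cap[x,1])$ to $a_2$.
\end{framed}

A cut point exists because $|R_1\cap[0,x]|-|R_2\cap[x,1]|$ is continuous in $x$, nonpositive at $0$, and nonnegative at $1$. Bei et al.\ take the smallest one. We allow any fixed selection rule.

\begin{theorem}
\label{thm:cake}
For two agents with piecewise uniform valuations, and for every rule selecting the cut point, Mechanism~1 is truthful, envy-free, and Pareto optimal.
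\end{theorem}

\begin{proof}
Reflecting the cake interchanges the agents' roles, so we may argue from the viewpoint of $a_1$. Write $W_2$ for the report of $a_2$, honest or not, and define the non-increasing functions
\[U(y)=|(W_1\cup W_2)\cap[y,1]|,\qquad I(y)=|(W_1\cap W_2)\cap[y,1]|.\]

Let an arbitrary report of $a_1$ produce the cut $y$ and the allocation $(B_1,B_2)$. By Step~1, the part of $B_1$ to the left of $y$ has length $|W_2\cap[y,1]|$. To the right of $y$, the piece $B_2$ coincides with $W_2$ and $B_1$ with its complement. Hence
\begin{equation}
\label{eq:bounds}
v_1(B_1)\leq|W_2\cap[y,1]|+|(W_1\setminus W_2)\cap[y,1]|=U(y),\qquad v_1(B_2)\geq I(y).
\end{equation}
If $a_1$ is honest, then to the left of the cut she desires all of her own piece and none of the other, so both bounds are equalities. Thus her honest report produces a cut $x$ and an allocation $(A_1,A_2)$ with
\begin{equation}
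\label{eq:honest}
v_1(A_1)=U(x),\qquad v_1(A_2)=I(x).
\end{equation}

For truthfulness, compare $y$ with $x$. If $y\geq x$, then $v_1(B_1)\leq U(y)\leq U(x)=v_1(A_1)$. If $y\leq x$, then $v_1(B_2)\geq I(y)\geq I(x)=v_1(A_2)$, which by~\eqref{eq:total} again gives $v_1(B_1)\leq v_1(A_1)$.

Envy-freeness follows from~\eqref{eq:honest}, since $U(x)\geq I(x)$.

For Pareto optimality, \eqref{eq:honest} and its mirror image $v_2(A_2)=|(W_1\cup W_2)\cap[0,x]|$ show that the two values add up to $|W_1\cup W_2|$. No allocation achieves a larger sum.
\end{proof}

For chores, the agents simply trade their pieces.

\begin{framed}
\noindent
\textbf{Mechanism~2} (chore division~\cite{BHS20}) \\

\noindent
\emph{Step~1:} Compute the output $(A_1,A_2)$ of Mechanism~1 on the reports $(R_1,R_2)$. \\

\noindent
\emph{Step~2:} Give $A_2$ to $a_1$ and $A_1$ to $a_2$.
\end{framed}

\begin{theorem}
\label{thm:chore}
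For two agents with piecewise uniform costs, Mechanism~2 is truthful, envy-free, and Pareto optimal.
\end{theorem}

\begin{proof}
Exchanging the pieces is a bijection on allocations. By~\eqref{eq:total}, it turns a cake allocation in which $a_i$ has value $u$ into a chore allocation in which she has cost $|W_i|-u$. It therefore preserves each agent's ranking of allocations. All three properties are statements about these rankings, with envy-freeness comparing an allocation to its own exchange. Hence they carry over from Theorem~\ref{thm:cake}.
\end{proof}

The proof of Theorem~\ref{thm:cake} also covers two variations.
\begin{itemize}
\item It never uses the finiteness of the number of intervals, so it applies verbatim when pieces are arbitrary measurable sets.
\item Bei et al.\ remark, without proof, that truthfulness survives if the agents eat at different fixed speeds. In our terms, Step~1 becomes $|R_1\cap[0,x]|=\lambda\,|R_2\cap[x,1]|$ for a constant $\lambda>0$. Replace $U(y)$ by $\lambda\,|W_2\cap[y,1]|+|(W_1\setminus W_2)\cap[y,1]|$. This function is still non-increasing, and \eqref{eq:bounds} and~\eqref{eq:honest} still hold, so the truthfulness argument is unchanged. For $a_2$, use $1/\lambda$ in place of $\lambda$.
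\end{itemize}

\section{Conclusion and Future Work}

We have derived the two-agent theorem of Bei et al.\ from an upper bound on what an agent wins and a lower bound on what she loses, both exact under honesty. Because the two bounds depend on her report only through the cut point, there is no need to describe how she lied or to follow the mechanism over time.

To our knowledge, it is still open whether three or more agents with piecewise uniform valuations admit a truthful and envy-free cake cutting mechanism without free disposal. Our argument relies on any two cut points being comparable. It would be interesting to know whether similar bounds can be found when the outcome depends on several cuts.

\begin{thebibliography}{9}

\bibitem{BHS20}
X.~Bei, G.~Huzhang, and W.~Suksompong.
\newblock Truthful fair division without free disposal.
\newblock {\em Social Choice and Welfare}, 55(3):523--545, 2020. arXiv:1804.06923.

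\bibitem{BST23}
X.~Bu, J.~Song, and B.~Tao.
\newblock On existence of truthful fair cake cutting mechanisms.
\newblock {\em Artificial Intelligence}, 319:103904, 2023. arXiv:2104.07387.

\bibitem{CLPP13}
Y.~Chen, J.~K. Lai, D.~C. Parkes, and A.~D. Procaccia.
\newblock Truth, justice, and cake cutting.
\newblock {\em Games and Economic Behavior}, 77:284--297, 2013.

\bibitem{Francis22}
D.~Francis.
\newblock Strategyproof and proportional chore division for piecewise uniform preferences.
\newblock arXiv:2204.00456, 2022.

\bibitem{LTWWYZ25}
B.~Li, B.~Tao, F.~Wang, X.~Wu, M.~Yang, and S.~Zhou.
\newblock When is truthfully allocating chores no harder than goods?
\newblock arXiv:2505.01629, 2025.

\bibitem{MN12}
A.~Maya and N.~Nisan.
\newblock Incentive compatible two player cake cutting.
\newblock In {\em Proceedings of the 8th International Workshop on Internet and Network Economics}, pages 170--183, 2012.

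\bibitem{Moulin80}
H.~Moulin.
\newblock On strategy-proofness and single peakedness.
\newblock {\em Public Choice}, 35(4):437--455, 1980.

\end{thebibliography}

\end{document}
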